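\documentclass[12pt]{article}
\usepackage[margin=25mm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\KK}{{\mathbb{K}}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title{A short proof of the desingularization theorem\\ for double Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a Borel subgroup $B\subset\GL(V)$ act diagonally on
$X=\Gr(k,V)\times\Gr(l,V)$. Smirnov showed that every $B$-orbit closure in
$X$ has a desingularization of Bott--Samelson type, built from a product of
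two Schubert varieties. We give a short proof of this theorem, valid in any
characteristic. It uses neither a classification of the orbits nor the theory
of spherical or symmetric varieties. Their place is taken by one operator of
rank one and by the connectedness of stabilizers.
\end{abstract}

\section{Introduction}

Let $V$ be a vector space of finite dimension over an algebraically closed
field $\KK$, and let $B$ be a Borel subgroup of $\GL(V)$.

The closures of $B$-orbits in $X=\Gr(k,V)\times\Gr(l,V)$ play the role of
Schubert varieties for this product. Smirnov \cite{S1} resolved their
singularities by a construction of Bott--Samelson type, which rests on two
facts:
\begin{enumerate}
\item[(a)] an orbit that is minimal for the weak order is a product of two
Schubert cells;
\item[(b)] if a minimal parabolic subgroup $P$ raises an orbit $\cO$, then the
map $P\times^B\bar\cO\to P\bar\cO$ is birational.
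\end{enumerate}

In \cite{S1} these facts come at the end of a complete description of the
orbits. One finds a normal form for a pair of subspaces (see also Magyar,
Weyman and Zelevinsky \cite{MWZ}), the equations of its stabilizer, a
dimension formula, and a rule for the action of minimal parabolic subgroups on
marked Young diagrams. A second proof is due to Achinger and Perrin \cite{AP}.
They reduce to a symmetric space by parabolic induction, derive (a) from
Springer's theorem that minimal orbits in a symmetric space are closed, and
derive (b) by comparing the rank of an orbit with a distance function on
weights. Their work covers products of two cominuscule flag varieties of any
simply laced group, and it also gives normality and the Cohen--Macaulay
property. We do not treat these further results.

In this paper we prove (a) and (b) directly. Add up the two sequences of zeros
and ones that record the Schubert cells of a pair $(U,W)\in X$. If the sum is
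nonincreasing, the orbit of $(U,W)$ is the product of these cells. If the sum
increases at some place, an operator $v\mapsto v+f(v)u$ preserving $U$ and $W$
shows that the orbit is not minimal. This gives (a). Fact (b) holds because
the stabilizers of a point of $\cO$ in $B$ and in $P$ have the same dimension
and the second one is connected.

The desingularization itself, and the reduction to (a) and (b), are Smirnov's.
The weak order comes from the work of Richardson and Springer \cite{RS}, Knop
\cite{K} and Brion \cite{B1}. The sum of the two sequences is used in
\cite[Sec.~3]{S2} to list the orbits in a product of cells. Our
Lemma~\ref{product} is the easiest case of that list; compare also
\cite[Lemma~2.9]{AP}. Lemma~\ref{stab} is the familiar observation from quiver
theory that an automorphism group is open in a space of endomorphisms (see,
e.g., \cite{B2}). The new step is the proof of Proposition~\ref{lower}.

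\section{Orbits and their stabilizers}

\subsection{Notation}

The characteristic of $\KK$ is arbitrary, $n=\dim V$, and $0<k,l<n$. Let
$0=V_0\subset V_1\subset\dots\subset V_n=V$ be the flag fixed by $B$. For
$1\le i<n$, the minimal parabolic subgroup $P_i$ is the stabilizer of all
$V_j$ with $j\ne i$. It is connected, and $P_i/B\cong\PP^1$, so
$\dim P_i=\dim B+1$.

Unless another group is named, an \emph{orbit} is a $B$-orbit in $X$. A bar
denotes Zariski closure, and $H_x$ is the stabilizer of $x$ in a group $H$.
Recall that for a linear algebraic group $H$ the orbit $Hx$ is open in its
closure and has dimension $\dim H-\dim H_x$. Moreover, $H/H_x\to Hx$ is an
isomorphism if the kernel of the differential of $h\mapsto hx$ at the identity
is the Lie algebra of $H_x$ \cite[Prop.~6.7]{Bo}.

\subsection{Dominant orbits}

For a subspace $U\subset V$ and $1\le j\le n$, put
$$
e_j(U)=\dim(U\cap V_j)-\dim(U\cap V_{j-1})\in\{0,1\}.
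$$
A Schubert cell is the set of all subspaces with a given sequence
$(e_1,\dots,e_n)$. Since $V_j/V_{j-1}$ is a line, we have
\begin{equation}\label{jump}
e_j(U)=1\iff U\text{ meets }V_j\setminus V_{j-1}\iff V_j\subset V_{j-1}+U.
\end{equation}
To a point $x=(U,W)\in X$ we attach the numbers
$$
a_j=e_j(U),\qquad b_j=e_j(W),\qquad c_j=a_j+b_j.
$$
They depend only on the orbit of $x$.

\begin{definition}
An orbit is \emph{dominant} if $c_1\ge c_2\ge\dots\ge c_n$.
\end{definition}

\begin{lemma}\label{product}
A dominant orbit is a product of two Schubert cells.
\end{lemma}

\begin{proof}
Let $(U,W)$ be a point of the orbit, and let $d$ be the number of twos among
the $c_j$. For $j\le d$ we have $a_j=b_j=1$, so $V_d\subset U\cap W$. For
$j>d$, at most one of $a_j,b_j$ equals $1$. By \eqref{jump}, we can therefore
choose $v_j\in V_j\setminus V_{j-1}$ for each $j$ so that $v_j\in U$ whenever
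$a_j=1$, and $v_j\in W$ whenever $b_j=1$. Counting dimensions, we get
\begin{equation}\label{basis}
U=\langle v_j\mid a_j=1\rangle,\qquad W=\langle v_j\mid b_j=1\rangle.
\end{equation}
Any pair $(U',W')$ with the same sequences $(a_j)$ and $(b_j)$ gives a basis
$(v'_j)$ in the same way. The operator $v_j\mapsto v'_j$ lies in $B$ and takes
$(U,W)$ to $(U',W')$.
\end{proof}

\subsection{Stabilizers}

\begin{lemma}\label{stab}
Let $P=P_i$ and $x=(U,W)\in X$. Then $P_x$ is irreducible, and $P/P_x\to Px$
is an isomorphism.
\end{lemma}

\begin{proof}
Let $E$ be the vector space of endomorphisms of $V$ that map each of the
subspaces $U$, $W$ and $V_j$ ($j\ne i$) into itself. Then $P_x=E\cap\GL(V)$ is
open in $E$, so it is irreducible and its Lie algebra is $E$. The differential
of $p\mapsto px$ at the identity takes an element of the Lie algebra of $P$ to
the pair of induced maps $U\to V/U$ and $W\to V/W$. Its kernel is also $E$.
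\end{proof}

\section{The weak order}

Let $P=P_i$, and let $Z$ be a closed $B$-stable subvariety of a projective
$\GL(V)$-variety $M$. We realize the homogeneous bundle with fiber $Z$ as
$$
P\times^B Z=\{(pB,pz)\mid p\in P,\ z\in Z\}\subset\GL(V)/B\times M.
$$
This is again a closed $B$-stable subvariety of a projective $\GL(V)$-variety,
so the construction can be iterated. The bundle is locally trivial over $P/B$,
because $P\to P/B$ has local sections. Its projection to $M$ has image $PZ$,
which is therefore closed. In particular,
\begin{equation}\label{closure}
P\,\overline{Bx}=\overline{Px}\qquad\text{for all }x\in X.
\end{equation}

\begin{definition}
The subgroup $P_i$ \emph{raises} an orbit $\cO$ to an orbit $\cO'$ if
$\bar\cO'=P_i\bar\cO\ne\bar\cO$. We write $\cO\preceq\cO'$ if a chain of
raisings, possibly empty, leads from $\cO$ to $\cO'$. This is the \emph{weak
order}, and the word \emph{minimal}, applied to orbits, always refers to it.
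\end{definition}

A raising increases the dimension. Hence every orbit lies above a minimal one.

\subsection{Lowering an orbit}

\begin{prop}\label{lower}
If $c_i<c_{i+1}$ for an orbit $\cO$, then $P_i$ raises some orbit to $\cO$.
\end{prop}

\begin{proof}
Let $P=P_i$ and $x=(U,W)\in\cO$. The terms on the two sides of the inequality
$$
a_i+b_i<a_{i+1}+b_{i+1}
$$
can be matched in two ways, and each way proves one of the following claims.
Each claim is symmetric in $U$ and $W$.

\smallskip
\emph{Claim 1: $Px\ne\cO$.} We have $a_i<a_{i+1}$ or $b_i<b_{i+1}$. By
symmetry, assume that $a_i=0$ and $a_{i+1}=1$. Choose vectors
$v_j\in V_j\setminus V_{j-1}$ with $v_{i+1}\in U$, and let $p\in P$ exchange
$v_i$ and $v_{i+1}$ and fix the other $v_j$. Then $v_i\in pU$, so
$e_i(pU)=1\ne a_i$ and $px\notin\cO$.

\smallskip
\emph{Claim 2: $\cO$ is dense in $Px$.} We have $b_i<a_{i+1}$ or
$a_i<b_{i+1}$. By symmetry, assume that $b_i=0$ and $a_{i+1}=1$. By
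\eqref{jump}, there is a vector $u\in U$ lying in $V_{i+1}\setminus V_i$, and
there is a linear form $f$ that vanishes on $V_{i-1}+W$ but not on $V_i$.
Rescale $f$ so that $f(u)\ne-1$. Then the operator
$$
g\colon v\mapsto v+f(v)\,u
$$
is invertible. It preserves $U$ and the $V_j$ with $j>i$, because they contain
$u$. It preserves $W$ and the $V_j$ with $j<i$, because $f$ vanishes on them.
It does not preserve $V_i$, because $f(V_i)\ne0$ and $u\notin V_i$. Thus
$g\in P_x\setminus B_x$. As $P_x$ is irreducible by Lemma~\ref{stab}, we get
$\dim P_x\ge\dim B_x+1$, that is, $\dim Px\le\dim\cO$. Since $Px$ is
irreducible and contains $\cO$, the claim follows.

\smallskip
By Claim 1, there is a point $y\in Px\setminus\cO$. By Claim 2, it lies in the
closed $B$-stable set $\bar\cO\setminus\cO$, so $\overline{By}\ne\bar\cO$. On
the other hand, $P\,\overline{By}=\overline{Py}=\overline{Px}=\bar\cO$ by
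\eqref{closure}. So $P$ raises $By$ to $\cO$.
\end{proof}

\begin{example}
For $n=2$ and $k=l=1$, there are five orbits in $X=\PP^1\times\PP^1$. The
three on which $U=V_1$ or $W=V_1$ are dominant. The other two have $c=(0,2)$.
On one of them $U\ne W$, and $g$ rescales $U$ and fixes $W$. On the other
$U=W$, and $g$ is a transvection.
\end{example}

\subsection{Minimal orbits}

Proposition~\ref{lower} and Lemma~\ref{product} together give fact (a).

\begin{theorem}\label{minimal}
Every minimal orbit is dominant, and hence is a product of two Schubert
cells.\qed
\end{theorem}

\begin{remark}
We have not assumed that there are finitely many orbits, but this now follows.
Indeed, there are finitely many minimal orbits, and every orbit is reached
from one of them by at most $\dim X$ raisings. Consequently, every set
$P_{i_r}\cdots P_{i_1}\bar\cO$, being closed, irreducible and $B$-stable, is
the closure of an orbit. After the factors that do not enlarge the set are
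deleted, such a product becomes a chain of raisings. So our definition of the
weak order agrees with the one by products used in \cite{S1}.
\end{remark}

The rest of Smirnov's description of minimal orbits also follows, although
Sec.~\ref{desing} does not need it. For $\max(0,k+l-n)\le d\le\min(k,l)$, let
$X_d\subset X$ be the set of pairs with $\dim(U\cap W)=d$.

\begin{corollary}
The minimal orbits are exactly the dominant ones. There are
$\binom{k+l-2d}{k-d}$ of them in $X_d$, each of dimension $(k-d)(l-d)$ and
closed in $X_d$.
\end{corollary}

\begin{proof}
By \eqref{basis}, a dominant orbit lies in $X_d$ exactly when $c$ consists of
$d$ twos, then $k+l-2d$ ones, and then zeros. Such orbits correspond to the
choices of the $k-d$ places in the block of ones where $a_j=1$. The dimension
of a Schubert cell is the number of pairs $i<j$ with $e_i=0$ and $e_j=1$. For
both of our cells these pairs lie in the block of ones. A pair $i<j$ in this
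block counts for exactly one of the cells if $a_i\ne a_j$, and for neither
otherwise. So the orbit has dimension $(k-d)(l-d)$.

If $P_i$ raises $Bx$ to $\cO'$, then $\cO'\subset P_ix$ by \eqref{closure}, so
raising does not change $d$. By Theorem~\ref{minimal}, every nonminimal orbit
in $X_d$ thus has dimension greater than $(k-d)(l-d)$. Hence the dominant
orbits are minimal. They have the least dimension in $X_d$, so they are closed
in it.
\end{proof}

\section{Desingularizations}\label{desing}

We first prove fact (b).

\begin{prop}\label{birational}
If $P=P_i$ raises $\cO$ to $\cO'$, then the projection
$F_i\colon P\times^B\bar\cO\to\bar\cO'$ is birational.
\end{prop}

\begin{proof}
Let $x\in\cO$. By \eqref{closure}, $Px$ is open and dense in $\bar\cO'$. So
$\dim Px\ge\dim Bx+1$, that is, $\dim P_x\le\dim B_x$. Since $P_x$ is
irreducible, $P_x=B_x\subset B$. As $Px\cong P/P_x$ by Lemma~\ref{stab}, the
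rule $px\mapsto(pB,px)$ defines a morphism from $Px$ onto the dense open
subset $P\times^B\cO$ of $P\times^B\bar\cO$. It is inverse to the restriction
of $F_i$ to this subset.
\end{proof}

Now let $\cO$ be any orbit. Choose any minimal orbit $\cO_{min}\preceq\cO$ and
any chain
$$
\cO_{min}=\cO_0,\ \cO_1,\ \dots,\ \cO_r=\cO
$$
in which $P_{i_t}$ raises $\cO_{t-1}$ to $\cO_t$. By Theorem~\ref{minimal},
$$
\bar\cO_{min}=X_w\times X_v,
$$
where $X_w\subset\Gr(k,V)$ and $X_v\subset\Gr(l,V)$ are Schubert varieties.

Recall their classical Bott--Samelson desingularizations (see
\cite[Secs.~2.1--2.2]{BK} for arbitrary characteristic). If
$s_{j_1}\cdots s_{j_m}$ is a reduced word for the shortest permutation $w$
indexing $X_w$, then
$$
Z_w=P_{j_1}\times^B\dots\times^B P_{j_m}\times^B\{V_k\}
$$
is a smooth irreducible projective variety, and the projection
$F_w\colon Z_w\to X_w$ is $B$-equivariant and birational. Define
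$F_v\colon Z_v\to X_v$ in the same way, and let $B$ act diagonally on
$Z_w\times Z_v$. We arrive at the main theorem of \cite{S1}.

\begin{theorem}
For every orbit $\cO$ and all the choices made above, the map
\begin{gather*}
\tilde F\colon P_{i_r}\times^B\dots\times^B P_{i_1}\times^B(Z_w\times Z_v)
\to\bar\cO,\\
[p_r,\dots,p_1,(z,z')]\mapsto p_r\cdots p_1\,(F_w(z),F_v(z')),
\end{gather*}
is a desingularization: its source is a smooth irreducible projective variety,
and $\tilde F$ is birational. Moreover, $\tilde F$ is $B$-equivariant and is an
isomorphism over $\cO$.
\end{theorem}

\begin{proof}
Put $Y_0=Z_w\times Z_v$ and $\varphi_0=F_w\times F_v\colon Y_0\to\bar\cO_0$.
For $1\le t\le r$, put $Y_t=P_{i_t}\times^B Y_{t-1}$, and let $\varphi_t$ be
the composition
$$
Y_t\longrightarrow P_{i_t}\times^B\bar\cO_{t-1}
\xrightarrow{\ F_{i_t}\ }\bar\cO_t,
$$
where the first arrow is induced by $\varphi_{t-1}$. All these maps are
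$B$-equivariant, and $\varphi_r=\tilde F$.

The map $\varphi_0$ is a desingularization. Suppose that $\varphi_{t-1}$ is
one. The projective variety $Y_t$ is a locally trivial bundle over $\PP^1$
with fiber $Y_{t-1}$, so it is smooth and irreducible. Locally over $\PP^1$
the first arrow is $\mathrm{id}\times\varphi_{t-1}$, so it is birational. The
second arrow is birational by Proposition~\ref{birational}. Hence $\varphi_t$
is a desingularization, and by induction so is $\tilde F$.

Finally, the largest open subset of $\bar\cO$ over which $\tilde F$ is an
isomorphism is nonempty and $B$-stable. It therefore contains the dense orbit
$\cO$.
\end{proof}

\begin{thebibliography}{MWZ}

\bibitem[AP]{AP} P.~Achinger, N.~Perrin, \emph{Spherical multiple flags}, in:
Schubert Calculus (Osaka, 2012), Adv. Stud. Pure Math. 71, 2016;
arXiv:1307.7236.

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Graduate
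Texts in Mathematics 126, Springer, 1991.

\bibitem[B1]{B1} M.~Brion, \emph{On orbit closures of spherical subgroups in
flag varieties}, Comment. Math. Helv. 76 (2001), 263--299; see also
arXiv:math/9908094.

\bibitem[B2]{B2} M.~Brion, \emph{Representations of quivers}, notes of the
summer school ``Geometric Methods in Representation Theory'', Grenoble, 2008.

\bibitem[BK]{BK} M.~Brion, S.~Kumar, \emph{Frobenius Splitting Methods in
Geometry and Representation Theory}, Progress in Mathematics 231,
Birkh\"auser, 2005.

\bibitem[K]{K} F.~Knop, \emph{On the set of orbits for a Borel subgroup},
Comment. Math. Helv. 70 (1995), 285--309.

\bibitem[MWZ]{MWZ} P.~Magyar, J.~Weyman, A.~Zelevinsky, \emph{Multiple flag
varieties of finite type}, Adv. Math. 141 (1999), 97--118.

\bibitem[RS]{RS} R.~W.~Richardson, T.~A.~Springer, \emph{The Bruhat order on
symmetric varieties}, Geom. Dedicata 35 (1990), 389--436.

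\bibitem[S1]{S1} E.~Smirnov, \emph{Desingularizations of Schubert varieties in
double Grassmannians}, Funktsional. Anal. i Prilozhen. 42 (2008), no.~2,
56--67; arXiv:math/0608554.

\bibitem[S2]{S2} E.~Smirnov, \emph{Partial order on involutive permutations
and double Schubert cells}, arXiv:2405.08646.

\end{thebibliography}

\end{document}
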